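\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of global well-posedness for KP-I]{A short proof of global well-posedness for the KP-I equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ionescu, Kenig and Tataru that the KP-I equation
\[
\partial_tu+\partial_x^3u-\partial_x^{-1}\partial_y^2u+\partial_x(u^2/2)=0
\]
is globally well-posed for real data with $\phi,\ \partial_x\phi,\ \partial_x^{-1}\partial_y\phi\in L^2(\R^2)$. We add one explicit cubic term to the $L^2$ energy and apply Gronwall's inequality. The errors are controlled by an elementary trilinear inequality at fixed time and a Strichartz estimate. No $X^{s,b}$ spaces are used.
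\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the KP-I initial-value problem
\begin{equation}\label{KP}
\begin{cases}
\partial_tu+\partial_x^3u-\partial_x^{-1}\partial_y^2u+\partial_x(u^2/2)=0;\\
u(0)=\phi,
\end{cases}
\end{equation}
for a real-valued function $u$ on $\R^2_{x,y}\times\R_t$.

For the KP-II equation, where the transverse term has the opposite sign, Bourgain \cite{Bo} solved the initial-value problem in $L^2$ by iteration. For KP-I, resonant three-wave interactions rule out iteration in Sobolev spaces \cite{MST1}. Global well-posedness was obtained at the level of the second energy in \cite{MST2,Ke}, and then in the energy space by Ionescu, Kenig and Tataru \cite{IKT}.

To state their theorem, let $(\xi,\mu)$ be dual to $(x,y)$. For $\sigma=1,2,\ldots$ let $\E^\sigma$ be the space of real-valued $\phi\in L^2(\R^2)$ for which the norm
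\begin{equation}\label{Esigma}
\big\|\big[(1+|\xi|)^\sigma+|\mu/\xi|(1+|\xi|)^{\sigma-1}\big]\widehat\phi\,\big\|_{L^2}
\end{equation}
is finite, and let $\E^\infty=\bigcap_\sigma\E^\sigma$, with the topology given by all these norms. The mass and the energy are
\[
\widetilde E^0(\phi)=\int_{\R^2}\phi^2,\qquad
\widetilde E^1(\phi)=\int_{\R^2}(\partial_x\phi)^2+(\partial_x^{-1}\partial_y\phi)^2-\frac{\phi^3}{3}.
\]

\begin{theorem}[Ionescu--Kenig--Tataru]\label{Main}
(a) For every $\phi\in\E^\infty$ the problem \eqref{KP} has exactly one solution $u=S^\infty(\phi)\in C(\R:\E^\infty)$. For all $T\geq0$ and $\sigma\in\{1,2,\ldots\}$ it satisfies
\begin{equation}\label{mainbound}
\sup_{|t|\leq T}\|u(t)\|_{\E^\sigma}\leq C(T,\sigma,\|\phi\|_{\E^\sigma}).
\end{equation}

(b) For every $T>0$ the map $\phi\mapsto S^\infty(\phi)|_{[-T,T]}$ has a unique continuous extension $S^1_T:\E^1\to C([-T,T]:\E^1)$. Moreover $\widetilde E^j(S^1_T(\phi)(t))=\widetilde E^j(\phi)$ for $\phi\in\E^1$, $|t|\leq T$ and $j\in\{0,1\}$.
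\end{theorem}

The proof in \cite{IKT} uses two families of $X^{s,b}$ spaces on frequency-dependent time intervals, dyadic bilinear and energy estimates for each family, and a Bona--Smith argument. Guo, Peng and Wang \cite{GPW} streamlined this scheme. They proved local well-posedness in $H^{1,0}$ and estimated differences in $L^2$ without a low-frequency weight. Local well-posedness is now known in $H^{s,0}$ for $s>1/2$, see \cite{Gu,KSS}.

The simplest earlier proof of Theorem \ref{Main} that we know is due to Guo and Molinet \cite{GM}. There the $X^{s,b}$ spaces are only an intermediate tool: Duhamel's formula is inserted into the dyadic energy identities on short time intervals, and the trilinear estimate of \cite{IKT} is quoted. Differences are estimated with a low-frequency weight, and continuity comes from frequency envelopes. That paper also proves unconditional uniqueness, which we do not address.

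The proof below uses no space-time Fourier transform, frequency-localized energies, low-frequency weights or frequency envelopes, and it assumes no earlier result on the KP equations. Beyond basic analysis, it quotes only van der Corput's lemma and the one-dimensional Gagliardo--Nirenberg inequality.

Here is the idea. The conservation laws already bound the $\E^1$ norm. What is missing is an $L^2$ bound for the difference $w=u-v$ of two solutions, and for the derivative $w=\partial_x^2u$. In both cases
\begin{equation}\label{basic}
\frac{d}{dt}\int w^2=-\kappa\int z_xw^2,
\end{equation}
where $z=(u+v)/2$, $\kappa=1$ in the first case and $z=u$, $\kappa=5$ in the second. For three frequencies with sum zero, let $\Omega$ be the resonance function and $\nu=\max(|\xi_1|,|\xi_2|,|\xi_3|)$. The usual normal form correction to \eqref{basic} has the singular symbol $i/\Omega$. We use instead the trilinear form $\Lambda$ with symbol $1/(\nu-i\Omega)$, and set
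\[
Y=\int w^2-\kappa\Lambda(z_x,w,w).
\]
The cubic term that survives in $Y'$ has symbol $\nu/(\nu-i\Omega)$, and the quartic terms have symbols $i\xi_j/(\nu-i\Omega)$. All of them are controlled by one fact: \emph{the trilinear form with symbol $\nu/(\nu+|\Omega|)$ is bounded on $L^2\times L^2\times L^2$.} For small solutions, together with a Strichartz estimate, this gives
\[
\begin{cases}
Y\approx\|w\|_{L^2}^2;\\
|Y'|\lesssim(1+\|u\|_{L^\infty}+\|v\|_{L^\infty})\,Y;\\
\int_0^1(\|u\|_{L^\infty}+\|v\|_{L^\infty})\,dt\lesssim1,
\end{cases}
\]
and Gronwall's inequality applies.

Several ingredients have earlier sources. Correcting an energy by a multilinear term is a standard form of the normal form method \cite{Sh,CKSTT,HITW}. Since $(\nu-i\Omega)^{-1}=\int_0^\infty e^{-\nu t}e^{it\Omega}\,dt$, our choice of $\nu$ encodes the time scale found in \cite{IKT}. Lemma \ref{LW} is a fixed-time counterpart of \cite[Lemma 5.1(a)]{IKT}, which is interpreted as a nonlinear Loomis--Whitney inequality in \cite{SS}. We reduce it to the linear Loomis--Whitney inequality by extending to all triples of frequencies the classical parametrization of the resonant ones, see \cite{ZS} and also \cite[Section 3.1]{BR}. As in \cite{GPW}, we supplement it by a direct Cauchy--Schwarz bound. Proposition \ref{linear} is a refined Strichartz estimate of the type used in \cite{KT,Ke,GM}, and the kernel computation behind it goes back to \cite{Sa}. The passage from an $L^2$ Lipschitz bound to continuity in $\E^1$ by energy conservation is a classical argument, which Bozgan and Radu \cite{BR} use in the same way for KP-I on $\mathbb T^2$. What appears to be new is Proposition \ref{trilinear}, its proof, and its use through $Y$.

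Section \ref{notation} fixes notation and introduces a truncated equation, for which all computations are legitimate. Section \ref{estimates} states the three main estimates and proves the linear one. Theorem \ref{Main} is deduced in section \ref{mainproof}. The trilinear estimate is proved in section \ref{triproof} and the energy estimates in section \ref{energyproof}.

\section{Notation and definitions}\label{notation}

Functions of $(x,y)$ are real-valued, $\|\cdot\|$ is the norm of $L^2(\R^2)$, and the Fourier transform is unitary. We write $\zeta=(\xi,\mu)$ and
\[
\omega(\zeta)=\xi^3+\mu^2/\xi,\qquad D=\partial_x^{-1}\partial_y,\qquad \LL=\partial_t+\partial_x^3-\partial_yD.
\]
Thus $D$ has symbol $\mu/\xi$, and $\widehat{\LL f}=(\partial_t-i\omega)\widehat f$. The equation in \eqref{KP} is $\LL u+uu_x=0$, understood in the sense of distributions. Let $W(t)$ be the multiplier with symbol $e^{it\omega}$.

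Put $\|f\|_{H^{k,0}}^2=\sum_{j=0}^k\|\partial_x^jf\|^2$. From now on we replace \eqref{Esigma} by the equivalent Hilbert norm
\[
\|f\|_{\E^\sigma}^2=\|f\|_{H^{\sigma,0}}^2+\|Df\|_{H^{\sigma-1,0}}^2,
\]
so that
\begin{equation}\label{normid}
\|f\|_{\E^1}^2=\widetilde E^0(f)+\widetilde E^1(f)+\frac13\int f^3.
\end{equation}

The letter $Q$ always denotes a compact subset of $\{\xi\neq0\}$ with $Q=-Q$. Let $\Pi_Q$ be the multiplier with symbol $\mathbf 1_Q$, and $V_Q=\Pi_QL^2$. Functions in $V_Q$ belong to $\E^\infty$ and have all their derivatives in $L^2\cap L^\infty$. The operators $\partial_x$, $\partial_y$, $\partial_x^{-1}$ are bounded on $V_Q$. \emph{No constant in our estimates depends on $Q$.} We set
\[
Q_n=\{1/n\leq|\xi|\leq n,\ |\mu|\leq n\},\qquad \Pi_n=\Pi_{Q_n}.
\]
If $f\in\E^1$ then $\Pi_nf\to f$ in $\E^1$. In particular $\E^\infty$ is dense in $\E^1$.

\begin{lemma}\label{Sobolev}
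For $f\in\E^2$,
\begin{equation}\label{Linfty}
\|f\|_{L^\infty}\lesssim\|f\|_{\E^2}.
\end{equation}
For $f,g\in\E^1$,
\begin{align}
\|fg\|^2&\lesssim\|f_x\|\,\|Df\|\,\|g\|\,\|g_x\|,\label{product}\\
\|f\|_{L^3}^2&\lesssim\|f\|\,\|f\|_{\E^1}.\label{L3}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{Linfty} follows from Fourier inversion, the Cauchy--Schwarz inequality, and
\[
\int_{\R^2}\frac{d\xi\,d\mu}{(1+|\xi|)^4+(\mu/\xi)^2(1+|\xi|)^2}=\pi\int_\R\frac{|\xi|\,d\xi}{(1+|\xi|)^3}<\infty.
\]
For \eqref{product} we may assume $f,g\in V_{Q_n}$, by density and Fatou's lemma. Since $\partial_y\int f^2\,dx=-2\int f_x\,Df\,dx$ and $\partial_x(g^2)=2gg_x$,
\[
\|fg\|^2\leq\sup_y\int f^2\,dx\cdot\int\sup_xg^2\,dy\leq 2\|f_x\|\|Df\|\cdot2\|g\|\|g_x\|.
\]
Finally, \eqref{L3} follows from $\|f\|_{L^3}^3\leq\|f\|\|f^2\|$ and \eqref{product}.
\end{proof}

We will prove our a priori estimates for the truncated problem
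\begin{equation}\label{KPQ}
\begin{cases}
\LL u+\Pi_Q(uu_x)=0;\\
u(0)=\Pi_Q\phi.
\end{cases}
\end{equation}

\begin{lemma}\label{ODE}
If $\|\phi\|_{\E^1}\leq R$ then \eqref{KPQ} has a unique solution $u(t)=S_Q(t)\phi$ in $C^1(\R:V_Q)$. It conserves $\widetilde E^0$ and $\widetilde E^1$, and $\sup_t\|u(t)\|_{\E^1}\leq C(R)$.
\end{lemma}

\begin{proof}
The problem is an ordinary differential equation in the Hilbert space $V_Q$, with a bounded linear part and a bounded quadratic part. The linear part is skew-adjoint and $\int u^2u_x=0$. Hence $\|u\|$ is constant and the solution is global. Next, $u_t=p_x$, where $p=-u_{xx}+D^2u-\Pi_Q(u^2/2)\in V_Q$. Therefore
\[
\frac{d}{dt}\widetilde E^1(u)=2\int pu_t=2\int pp_x=0.
\]
By \eqref{normid} and \eqref{L3}, $\|u(t)\|_{\E^1}^2\leq C(R)\big(1+\|u(t)\|_{\E^1}^{3/2}\big)$, which gives the last claim.
\end{proof}

\section{Linear, trilinear and energy estimates}\label{estimates}

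We begin with the linear estimate.

\begin{proposition}\label{linear}
If $J$ is a closed interval of length $1$ and $f\in C^1(J:V_Q)$, then
\begin{equation}\label{Str}
\int_J\|f\|_{L^\infty}\,dt\lesssim\sup_J\|f\|_{H^{1,0}}+\int_J\|\LL f\|\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Let $A_1=\{|\xi|\leq1\}$ and $A_N=\{N/2<|\xi|\leq N\}$ for $N=2,4,8,\ldots$, and let $P_N$ be the multiplier with symbol $\mathbf 1_{A_N}(\xi)$. Evaluating the Fresnel integral in $\mu$, we find that for $t\neq0$ the convolution kernel of $P_NW(t)$ is a constant multiple of
\[
|t|^{-1/2}\int_{A_N}|\xi|^{1/2}e^{i\frac\pi4\operatorname{sgn}(t\xi)}e^{i[(x-y^2/(4t))\xi+t\xi^3]}\,d\xi.
\]
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that if $\Phi$ is smooth and real, $|\Phi'''|\geq\tau>0$ on $[a,b]$, and $\psi\in C^1[a,b]$, then
\[
\Big|\int_a^be^{i\Phi}\psi\,d\xi\Big|\lesssim\tau^{-1/3}\Big(|\psi(b)|+\int_a^b|\psi'|\,d\xi\Big).
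\]
Applied for $\xi>0$ and $\xi<0$ separately, it shows that the kernel is $O(N^{1/2}|t|^{-5/6})$.

Let $I$ be an interval of length $1/N$. If $F$ is bounded and compactly supported, and $\|F(t)\|_{L^1}\leq1$ for all $t$, then
\[
\Big\|\int_IP_NW(-t)F(t)\,dt\Big\|^2\lesssim N^{1/2}\int_I\int_I|t-t'|^{-5/6}\,dt\,dt'\lesssim N^{-2/3}.
\]
By duality, $\int_I\|P_NW(t)g\|_{L^\infty}\,dt\lesssim N^{-1/3}\|g\|$ for all $g\in L^2$. For $I\subseteq J$, Duhamel's formula on $I$ and Minkowski's inequality now give
\[
\int_I\|P_Nf\|_{L^\infty}\,dt\lesssim N^{-1/3}\Big(\sup_J\|P_Nf\|+\int_I\|\LL f\|\,dt\Big).
\]
We add these bounds over a partition of $J$ into $N$ such intervals, use $N\|P_Nf\|\lesssim\|f\|_{H^{1,0}}$, and sum over dyadic $N$.
\end{proof}

To state the trilinear estimate, let
\[
\Gamma=\{(\zeta_1,\zeta_2,\zeta_3)\in(\R^2)^3:\zeta_1+\zeta_2+\zeta_3=0\},
\]
with the measure $d\zeta_1d\zeta_2$, which is invariant under permutations of the $\zeta_j$. On $\Gamma$ define
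\[
\Omega=\omega(\zeta_1)+\omega(\zeta_2)+\omega(\zeta_3),\qquad\nu=\max(|\xi_1|,|\xi_2|,|\xi_3|).
\]
In integrals over $\Gamma$, the $j$-th function is always evaluated at $\zeta_j$.

\begin{proposition}\label{trilinear}
For nonnegative $f_1,f_2,f_3\in L^2(\R^2)$,
\begin{equation}\label{tri}
\int_\Gamma\frac{\nu}{\nu+|\Omega|}\,f_1f_2f_3\lesssim\|f_1\|\|f_2\|\|f_3\|.
\end{equation}
\end{proposition}

These two propositions yield the following energy estimates.

\begin{proposition}\label{energy}
Let $T,R>0$ and $|t|\leq T$.

(a) If $\|\phi\|_{\E^1},\|\psi\|_{\E^1}\leq R$ then
\begin{equation}\label{Lip}
\|S_Q(t)\phi-S_Q(t)\psi\|\leq C(T,R)\|\phi-\psi\|.
\end{equation}

(b) If $\sigma\in\{1,2,\ldots\}$ and $\|\phi\|_{\E^\sigma}\leq R$ then
\begin{equation}\label{high}
\|S_Q(t)\phi\|_{\E^\sigma}\leq C(T,\sigma,R).
\end{equation}
\end{proposition}

\section{Proof of the main theorem}\label{mainproof}

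We deduce Theorem \ref{Main} from Proposition \ref{energy}. Write $S_n=S_{Q_n}$. We will repeatedly use the following consequence of weak compactness and \eqref{L3}: if $f_k$ is bounded in $\E^\sigma$ and $f_k\to f$ in $L^2$, then
\begin{equation}\label{weak}
f\in\E^\sigma,\qquad f_k\rightharpoonup f\ \text{ weakly in }\E^\sigma,\qquad\int f_k^3\to\int f^3.
\end{equation}

\emph{Step 1: uniqueness.} Suppose that $u,v\in C([-T,T]:\E^3)$ and that
\[
r=(\LL u+uu_x)-(\LL v+vv_x)\in C([-T,T]:L^2).
\]
With $w=u-v$ and $z=(u+v)/2$ we have $\LL w=r-\partial_x(zw)$, which belongs to $C([-T,T]:L^2)$ by \eqref{Linfty}. We integrate the identity $\frac{d}{dt}\|\Pi_nw\|^2=2\int\Pi_nw\cdot\LL w$ in time and let $n\to\infty$. This gives
\[
\frac{d}{dt}\|w\|^2=-\int z_xw^2+2\int wr.
\]
Since $\|z_x\|_{L^\infty}\lesssim\|z\|_{\E^3}$, Gronwall's inequality shows that
\begin{equation}\label{classical}
\sup_{|t|\leq T}\|w\|\leq C\Big(\|w(0)\|+\sup_{|t|\leq T}\|r\|\Big),
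\end{equation}
where $C$ depends only on $T$ and $\sup_{|t|\leq T}\|z\|_{\E^3}$. The case $r=0$ proves the uniqueness in part (a).

\emph{Step 2: existence.} Let $\phi\in\E^\infty$ and $u_n(t)=S_n(t)\phi$. By \eqref{high}, $u_n$ is bounded in $C([-T,T]:\E^3)$, and
\[
\LL u_n+u_n\partial_xu_n=r_n:=(1-\Pi_n)\partial_x(u_n^2/2).
\]
Outside $Q_n$ we have $n|\xi|\leq1+\xi^2+|\xi\mu|$. Hence, by \eqref{Linfty} and $\partial_y=\partial_xD$,
\[
n\|r_n\|\leq\|u_n^2\|+\|\partial_x^2(u_n^2)\|+\|\partial_x\partial_y(u_n^2)\|\lesssim\|u_n\|_{\E^3}^2.
\]
By \eqref{classical}, the sequence $S_n(\cdot)\phi$ converges in $C([-T,T]:L^2)$ for every $T$. The same holds for every $\phi\in\E^1$, because $\E^\infty$ is dense and \eqref{Lip} is uniform in $n$. Call the limit $S(t)\phi$. Then $S(\cdot)\phi\in C(\R:L^2)$ and $S(0)\phi=\phi$. In view of \eqref{weak}, the bounds \eqref{Lip} and \eqref{high} hold with $S$ in place of $S_Q$.

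For $\phi\in\E^\infty$, the function $u=S(\cdot)\phi$ solves \eqref{KP}. Indeed, locally uniformly in $t$ we have $r_n\to0$ and $u_n\to u$ in $L^2$, and $u_n^2\to u^2$ in $L^1$. Also $Du_n(t)\rightharpoonup Du(t)$ weakly in $L^2$ for each $t$, with uniformly bounded norms.

\emph{Step 3: conservation laws.} Let $\phi\in\E^1$. Conservation of $\widetilde E^0$ passes to the limit. By \eqref{normid}, \eqref{weak} and Lemma \ref{ODE},
\begin{equation}\label{ineq}
\widetilde E^1(S(t)\phi)\leq\liminf_{n\to\infty}\widetilde E^1(S_n(t)\phi)=\lim_{n\to\infty}\widetilde E^1(\Pi_n\phi)=\widetilde E^1(\phi).
\end{equation}
Since $S_n(-t)S_n(t)\phi=\Pi_n\phi$, the bound \eqref{Lip} gives
\[
\|\Pi_n\phi-S_n(-t)S(t)\phi\|\leq C\|S_n(t)\phi-S(t)\phi\|\to0.
\]
Thus $S(-t)S(t)\phi=\phi$. Applying \eqref{ineq} to the datum $S(t)\phi$ at time $-t$, we obtain the reverse inequality. So $\widetilde E^1(S(t)\phi)=\widetilde E^1(\phi)$.

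\emph{Step 4: continuity.} Suppose that $t_k\to t$ and that $\phi_k\to\phi$ in $\E^1$. The sequence $S(t_k)\phi_k$ is bounded in $\E^1$. It converges to $S(t)\phi$ in $L^2$, by \eqref{Lip} and the $L^2$ continuity of $S(\cdot)\phi$. By \eqref{weak} it converges weakly in $\E^1$. By \eqref{normid}, \eqref{weak} and Step 3 its $\E^1$ norm converges to $\|S(t)\phi\|_{\E^1}$. Therefore it converges strongly, and $(t,\phi)\mapsto S(t)\phi$ is continuous from $\R\times\E^1$ to $\E^1$. Since $[-T,T]$ is compact, $S_T^1(\phi)=S(\cdot)\phi|_{[-T,T]}$ defines a continuous map $\E^1\to C([-T,T]:\E^1)$.

If $\phi\in\E^\infty$, then \eqref{high} and the inequality $\|f\|_{\E^\sigma}^2\lesssim_\sigma\|f\|_{\E^1}\|f\|_{\E^{2\sigma-1}}$ show that $S^\infty(\phi)=S(\cdot)\phi$ belongs to $C(\R:\E^\infty)$ and satisfies \eqref{mainbound}. The extension $S_T^1$ is unique because $\E^\infty$ is dense in $\E^1$. This proves both parts of the theorem. \qed

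\section{$L^2$ trilinear estimates}\label{triproof}

This section proves Proposition \ref{trilinear}. Off a null subset of $\Gamma$ define $\lambda$ by
\begin{equation}\label{lambda}
\frac{\mu_1}{\xi_1}-\frac{\mu_2}{\xi_2}=\lambda(\xi_1+\xi_2),\qquad\text{that is,}\qquad\lambda=\frac{\mu_2\xi_1-\mu_1\xi_2}{\xi_1\xi_2\xi_3}.
\end{equation}
On $\Gamma$ we have $\sum\xi_j^3=3\xi_1\xi_2\xi_3$ and $\sum\mu_j^2/\xi_j=-(\mu_2\xi_1-\mu_1\xi_2)^2/(\xi_1\xi_2\xi_3)$. Hence
\begin{equation}\label{res}
\Omega=\xi_1\xi_2\xi_3(3-\lambda^2).
\end{equation}

\begin{lemma}\label{LW}
If $h\geq0$ is measurable on $\R$ and $f_1,f_2,f_3\in L^2(\R^2)$ are nonnegative, then
\begin{equation}\label{LWineq}
\int_\Gamma\frac{h(\lambda)}{|\xi_1\xi_2\xi_3|^{1/2}}\,f_1f_2f_3\leq\int_\R\frac{h(\lambda)}{|2\lambda|^{1/2}}\,d\lambda\cdot\|f_1\|\|f_2\|\|f_3\|.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\neq0$ the map
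\[
Z_\lambda(a,b)=\big(a-b,\ \lambda(a^2-b^2)\big)
\]
is a bijection from $\{a\neq b\}$ onto $\{\xi\neq0\}$, with Jacobian $2\lambda(a-b)$. So the functions
\[
F_j^\lambda(a,b)=|2\lambda(a-b)|^{1/2}f_j(Z_\lambda(a,b))
\]
satisfy $\|F_j^\lambda\|=\|f_j\|$. We parametrize $\Gamma$ by $(a,b,c,\lambda)\in\R^4$, setting
\[
\zeta_1=Z_\lambda(a,b),\qquad\zeta_2=Z_\lambda(b,c),\qquad\zeta_3=Z_\lambda(c,a).
\]
This agrees with \eqref{lambda}, since $\mu_1/\xi_1-\mu_2/\xi_2=\lambda(a-c)$. With $p=a+b$, the parametrization is the linear map $(a,b,c)\mapsto(\xi_1,\xi_2,p)$, of determinant $2$, followed for fixed $\xi_1,\xi_2$ by
\[
(p,\lambda)\mapsto(\mu_1,\mu_2)=\big(\lambda\xi_1p,\ \lambda\xi_2(p+\xi_3)\big),
\]
of Jacobian $\lambda\xi_1\xi_2\xi_3$. It is a bijection up to null sets, and
\[
d\zeta_1d\zeta_2=|2\lambda\xi_1\xi_2\xi_3|\,da\,db\,dc\,d\lambda.
\]
The left side of \eqref{LWineq} is therefore equal to
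\[
\int_\R\frac{h(\lambda)}{|2\lambda|^{1/2}}\int_{\R^3}F_1^\lambda(a,b)F_2^\lambda(b,c)F_3^\lambda(c,a)\,da\,db\,dc\,d\lambda.
\]
By the Cauchy--Schwarz inequality, first in $c$ and then in $(a,b)$, the inner integral is at most $\|F_1^\lambda\|\|F_2^\lambda\|\|F_3^\lambda\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trilinear}]
By symmetry it is enough to integrate over the set where $|\xi_1|\geq|\xi_2|\geq|\xi_3|$. There $\nu=|\xi_1|$, and \eqref{res} gives
\[
\frac{\nu}{\nu+|\Omega|}\leq\frac1{1+s},\qquad\text{where}\quad s=|\xi_2\xi_3|\cdot\big||\lambda|-\sqrt3\big|.
\]
We split this set into two regions.

\emph{The region $\xi_3^2\leq1+s$.} Let $m=(1+s)^{-1}\mathbf 1_{\{\xi_3^2\leq1+s\}}$, and use $(\zeta_1,\zeta_3)$ as coordinates on $\Gamma$. For fixed $\zeta_1$ and $\xi_3$, \eqref{lambda} shows that $\lambda$ is an affine function of $\mu_3$ with slope $-1/(\xi_2\xi_3)$. Thus $s$ is a piecewise affine function of $\mu_3$, with four pieces and slopes $\pm1$. Consequently, for almost every $\zeta_1$,
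\[
\int_{\R^2}m^2\,d\zeta_3\leq4\int_0^\infty\int_{\xi_3^2\leq1+s}\frac{d\xi_3\,ds}{(1+s)^2}=16.
\]
By the Cauchy--Schwarz inequality,
\[
\int_\Gamma mf_1f_2f_3\leq\Big(\int_\Gamma m^2f_1^2\Big)^{1/2}\Big(\int_\Gamma f_2^2f_3^2\Big)^{1/2}\leq4\|f_1\|\|f_2\|\|f_3\|.
\]

\emph{The region $\xi_3^2>1+s$.} Here $|\xi_2|\geq|\xi_3|>1$. For $M,N\in\{1,2,4,\ldots\}$ consider the part of the region where $M\leq|\xi_3|<2M$ and $N\leq|\xi_2|<2N$. On this part $N\leq|\xi_1|<4N$, so $|\xi_1\xi_2\xi_3|^{1/2}\leq4NM^{1/2}$. Also
\[
s_0(\lambda):=MN\big||\lambda|-\sqrt3\big|\leq s\leq4M^2.
\]
It follows that
\[
\frac1{1+s}\leq\frac{h(\lambda)}{|\xi_1\xi_2\xi_3|^{1/2}},\qquad h(\lambda)=\frac{4NM^{1/2}}{1+s_0(\lambda)}\,\mathbf 1_{\{s_0(\lambda)\leq4M^2\}}.
\]
For $|\lambda|\leq1$ we have $s_0\geq MN/2$, so $h\leq8M^{-1/2}$. For $|\lambda|\geq1$ we discard the factor $|2\lambda|^{-1/2}$ and integrate in the variable $s_0$. We obtain
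\[
\int_\R\frac{h(\lambda)}{|2\lambda|^{1/2}}\,d\lambda\lesssim M^{-1/2}+M^{-1/2}\int_0^{4M^2}\frac{ds_0}{1+s_0}\lesssim M^{-1/2}\log(2M).
\]
By Lemma \ref{LW}, the whole region contributes at most a constant times
\[
\sum_MM^{-1/2}\log(2M)\,\|f_3\|\sum_N\big\|\mathbf 1_{\{N\leq|\xi|<4N\}}f_1\big\|\,\big\|\mathbf 1_{\{N\leq|\xi|<2N\}}f_2\big\|.
\]
The sum over $N$ is at most $\sqrt2\|f_1\|\|f_2\|$, and the sum over dyadic $M$ converges.
\end{proof}

\section{Energy estimates}\label{energyproof}

It remains to prove Proposition \ref{energy}. For $f_1,f_2,f_3\in V_Q$ define
\[
\Lambda(f_1,f_2,f_3)=\frac1{2\pi}\int_\Gamma\frac{\widehat f_1\widehat f_2\widehat f_3}{\nu-i\Omega}.
\]
This form is symmetric. It is real, because $\nu$ is even and $\Omega$ is odd under the reflection $(\zeta_1,\zeta_2,\zeta_3)\mapsto(-\zeta_1,-\zeta_2,-\zeta_3)$.

\begin{lemma}\label{NF}
(a) If $f_1,f_2,f_3\in V_Q$ then $|\Lambda(\partial_xf_1,f_2,f_3)|\lesssim\|f_1\|\|f_2\|\|f_3\|$.

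(b) If $f_j\in C^1(\R:V_Q)$ and $\LL f_j=\partial_x\Pi_Qg_j$ with $g_j(t)\in L^2$, $j=1,2,3$, then
\[
\Big|\frac{d}{dt}\Lambda(f_1,f_2,f_3)+\int f_1f_2f_3\Big|\lesssim\|f_1\|\|f_2\|\|f_3\|+\sum_{j=1}^3\|g_j\|\prod_{l\neq j}\|f_l\|.
\]
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{tri}, since $|\xi_1|\leq\nu$ and $|\nu-i\Omega|\approx\nu+|\Omega|$. For part (b) we use
\[
\partial_t\widehat f_j=i\omega\widehat f_j+\widehat{\LL f_j},\qquad\int f_1f_2f_3=\frac1{2\pi}\int_\Gamma\widehat f_1\widehat f_2\widehat f_3,\qquad\frac{i\Omega}{\nu-i\Omega}+1=\frac{\nu}{\nu-i\Omega}.
\]
These identities show that the expression to be estimated equals
\[
\frac1{2\pi}\int_\Gamma\frac{\nu\,\widehat f_1\widehat f_2\widehat f_3}{\nu-i\Omega}+\Lambda(\LL f_1,f_2,f_3)+\Lambda(f_1,\LL f_2,f_3)+\Lambda(f_1,f_2,\LL f_3).
\]
We apply \eqref{tri} to the first term and part (a) to the other three.
\end{proof}

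\begin{proof}[Proof of Proposition \ref{energy}]
Let $u(t)=S_Q(t)\phi$ and $v(t)=S_Q(t)\psi$, where $\|\phi\|_{\E^1},\|\psi\|_{\E^1}\leq R$. For part (b) one may take $\psi=0$. In Steps 1 and 2 we prove
\begin{align}
\sup_{|t|\leq T}\|u(t)-v(t)\|&\leq C(T,R)\|u(0)-v(0)\|,\label{goal1}\\
\int_{-T}^T\|u_x\|_{L^\infty}\,dt&\leq C(T,R)\big(1+\|u_{xx}(0)\|\big).\label{goal2}
\end{align}
The first bound gives part (a). In Step 3 we deduce part (b) from the second.

\emph{Step 1: scaling and the $L^\infty$ bound.} For $0<\rho\leq1$ the function $\rho^2u(\rho x,\rho^2y,\rho^3t)$ solves the equation in \eqref{KPQ} with $Q$ replaced by $\{(\rho\xi,\rho^2\mu):(\xi,\mu)\in Q\}$. By Lemma \ref{ODE}, its $H^{1,0}$ norm is at most $\rho^{1/2}C(R)$ at all times. This scaling changes $T$, and each norm in \eqref{goal1} and \eqref{goal2}, by a power of $\rho$. Choosing $\rho=\rho(R)$, we see that it suffices to prove these two bounds, with constants depending only on $T$, for solutions such that
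\begin{equation}\label{small}
\sup_{t\in\R}\big(\|u\|_{H^{1,0}}+\|v\|_{H^{1,0}}\big)\leq\eps_0.
\end{equation}
Here $\eps_0\in(0,1)$ is a small absolute constant.

Now $\|\LL u\|\leq\eps_0\|u\|_{L^\infty}$. On any interval $J$ of length $1$, \eqref{Str} gives
\[
\int_J\|u\|_{L^\infty}\,dt\lesssim\eps_0+\eps_0\int_J\|u\|_{L^\infty}\,dt.
\]
The integral is finite since $u\in C(\R:V_Q)$, so the last term can be absorbed. The same applies to $v$. Thus
\begin{equation}\label{A}
\int_JA\,dt\lesssim1,\qquad\text{where}\quad A(t)=1+\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}.
\end{equation}

\emph{Step 2: the modified energy.} We treat two cases together:
\[
\begin{array}{lllll}
\text{(i)}&w=u-v,&z=(u+v)/2,&g=-zw,&\kappa=1;\\[2pt]
\text{(ii)}&w=u_{xx},&z=u,&g=-uw-u_x^2,&\kappa=5.
\end{array}
\]
In both cases $\LL w=\partial_x\Pi_Qg$, and integration by parts gives
\[
\frac{d}{dt}\|w\|^2=2\int wg_x=-\kappa\int z_xw^2.
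\]
In both cases $\|g\|\lesssim A\|w\|$. In case (ii) this uses $\|u_x^2\|\leq3\|u\|_{L^\infty}\|u_{xx}\|$, which follows from $\int u_x^4=-3\int uu_x^2u_{xx}$. Finally $\LL z_x=\partial_x\Pi_Q\widetilde g$, where $\widetilde g=-(uu_x+vv_x)/2$ in case (i) and $\widetilde g=-uu_x$ in case (ii). By \eqref{small}, $\|\widetilde g\|\leq A$.

Let
\[
Y=\|w\|^2-\kappa\Lambda(z_x,w,w).
\]
By Lemma \ref{NF} (a), $|\Lambda(z_x,w,w)|\lesssim\eps_0\|w\|^2$. Hence $\frac12\|w\|^2\leq Y\leq2\|w\|^2$ if $\eps_0$ is small enough. By Lemma \ref{NF} (b),
\[
|Y'|\lesssim\|z_x\|\|w\|^2+\|\widetilde g\|\|w\|^2+\|z_x\|\|g\|\|w\|\lesssim AY.
\]
Gronwall's inequality and \eqref{A} yield
\begin{equation}\label{Gronwall}
\|w(t)\|\leq Ce^{C|t|}\|w(0)\|.
\end{equation}
In case (i) this is \eqref{goal1}. In case (ii) we have $\LL u_x=\Pi_Qg$, so \eqref{Str} and \eqref{A} give
\[
\int_J\|u_x\|_{L^\infty}\,dt\lesssim\eps_0+\sup_J\|w\|+\int_JA\|w\|\,dt\lesssim1+\sup_J\|w\|.
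\]
Together with \eqref{Gronwall} this proves \eqref{goal2}.

\emph{Step 3: higher derivatives.} We return to the unscaled solution. For $\sigma=1$, \eqref{high} is contained in Lemma \ref{ODE}. Let $\sigma\geq2$ and $\|\phi\|_{\E^\sigma}\leq R$. Below, $|t|\leq T$ and $C$ denotes constants depending only on $T,\sigma,R$. By \eqref{goal2}, $\int_{-T}^T\|u_x\|_{L^\infty}\,dt\leq C$.

Both $q=u$ and $q=Du$ solve $\LL q+\Pi_Q(uq_x)=0$. For $k\geq1$ we apply $\partial_x^k$, multiply by $\partial_x^kq$, and integrate by parts in the term $\int u\,\partial_x^{k+1}q\,\partial_x^kq$. This gives
\begin{equation}\label{Leibniz}
\Big|\frac{d}{dt}\|\partial_x^kq\|^2\Big|\lesssim_k\|\partial_x^kq\|\sum_{j=1}^k\|\partial_x^ju\cdot\partial_x^{k+1-j}q\|.
\end{equation}

First let $q=u$. The Gagliardo--Nirenberg inequality \cite{Ni} states that for $f\in H^m(\R)$, $m\geq1$, and $0\leq i\leq m$,
\[
\|f^{(i)}\|_{L^{2m/i}(\R)}\lesssim_m\|f\|_{L^\infty(\R)}^{1-i/m}\|f^{(m)}\|_{L^2(\R)}^{i/m}.
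\]
By H\"older's inequality, $\|f^{(i)}f^{(m-i)}\|_{L^2(\R)}\lesssim_m\|f\|_{L^\infty(\R)}\|f^{(m)}\|_{L^2(\R)}$, and this also holds for $m=0$. We take $f=u_x(\cdot,y,t)$, $m=k-1$, $i=j-1$, and integrate the square in $y$. It follows that the right side of \eqref{Leibniz} is $\lesssim_k\|u_x\|_{L^\infty}\|\partial_x^ku\|^2$. Gronwall's inequality for $1\leq k\leq\sigma$ gives $\|u\|_{H^{\sigma,0}}\leq C$.

Now let $q=Du$. We show by induction that $\|q\|_{H^{k,0}}\leq C$ for $0\leq k\leq\sigma-1$. The case $k=0$ follows from Lemma \ref{ODE}. Let $k\geq1$. The term $j=1$ of the sum in \eqref{Leibniz} is at most $\|u_x\|_{L^\infty}\|\partial_x^kq\|$. For $2\leq j\leq k$, \eqref{product} and the induction hypothesis give
\[
\begin{split}
\|\partial_x^ju\cdot\partial_x^{k+1-j}q\|^2&\lesssim\|\partial_x^{j+1}u\|\,\|\partial_x^jq\|\,\|\partial_x^{k+1-j}q\|\,\|\partial_x^{k+2-j}q\|\\
&\leq\|u\|_{H^{\sigma,0}}\|q\|_{H^{k-1,0}}\|q\|_{H^{k,0}}^2\leq C\big(1+\|\partial_x^kq\|^2\big).
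\end{split}
\]
Therefore
\[
\Big|\frac{d}{dt}\|\partial_x^kq\|^2\Big|\leq C\big(1+\|u_x\|_{L^\infty}\big)\big(1+\|\partial_x^kq\|^2\big),
\]
and Gronwall's inequality closes the induction. This proves \eqref{high}.
\end{proof}

\end{document}
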